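# Smooth simultaneous uniformization of foliations with non-degenerate singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a holomorphic foliation by curves with negative tangent bundle and non-degenerate singularities. We prove that its manifold of universal coverings has a $C^\infty$ fibrewise holomorphic embedding whose fibres are continuously varying Jordan domains. The embedding can be taken uniformly close to the Riemann maps. Shcherbakov's theorem concerned finite smoothness and linearizable, diagonalizable singularities. We also prove a $C^\infty$ version of his theorem on the Beltrami equation, with all its polynomial estimates, and show that such estimates fail for general foliations.

## 1. Introduction

Let $\mathcal F$ be a holomorphic foliation by curves on a compact complex manifold $X$, with finite singular set $\Sigma$. We assume throughout that $T_{\mathcal F}$ is negative and that the singularities are *non-degenerate*: a local generator has invertible linear part. This covers every foliation of $\mathbb P^n$ of degree at least 2 with non-degenerate singularities.

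Let $B$ be a transversal. For $t\in B$, let $(L_t,o_t)$ be the pointed universal cover of the leaf through $t$. These covers form Ilyashenko's covering manifold $\pi:M\to B$ [Il]. We assume that $T_{\mathcal F}|_B$ is topologically trivial. This holds if $B$ is contractible, and it is necessary for a fibrewise embedding in $B\times\mathbb C$. A trivialization normalizes the Riemann maps $\phi_t:(L_t,o_t)\to(D,0)$, where $D$ is the unit disc. Write $d(w)=1-|w|$.

### Previous results

The leafwise Poincaré metric is continuous [V, LN]. It has a logarithmic modulus of continuity, by Dinh–Nguyên–Sibony [DNS] for linearizable singularities and by Bacher [Ba] for non-degenerate ones. Holomorphic simultaneous uniformization fails for general foliations [G2]. Runge theorems for families [F] give fibrewise holomorphic functions, but neither injectivity nor boundary control.

The strongest statement on differentiable uniformization that I know is Shcherbakov's [S2, Theorem 1]. It assumes that all singularities are analytically linearizable and diagonalizable. For each **finite** $p$, it asserts the existence of a $C^p$ fibrewise conformal map $f$ onto bounded, continuously varying domains. It also asserts that, in a smooth trivialization $M\cong B\times D\ni(t,z)$ and for $j\le p$,
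$$|\nabla_zf|\le Cd^{-\alpha}\ \ (\alpha<1),\qquad |\nabla_z^jf|\le Cd^{1-j}|f_z|,\qquad|\nabla^j_{t,z}f|\le Cd^{-A}.\tag{1}$$
The proof uses the following bounds, stated in [S1], on the fibrewise Beltrami coefficient:
$$|\mu|\le k<1,\qquad|\nabla_{t,z}^j\mu|\le C_jd^{-A_j},\tag{2}$$
$$|\nabla_z^j\mu|\le C_jd^{-j}.\tag{3}$$

### New results

**Theorem A.** For every $\varepsilon>0$ there is $f\in C^\infty(M)$, holomorphic on the fibres, with the following properties.

1. $(\pi,f)$ is a diffeomorphism of $M$ onto an open subset of $B\times\mathbb C$.
2. $|f-\phi|<\varepsilon$ on all of $M$.
3. The map $(t,w)\mapsto f(\phi_t^{-1}(w))$ extends continuously to $B\times\overline D$ and is injective on each $\{t\}\times\overline D$.
4. If no two eigenvalues at a singular point have negative real ratio, the domains $f(L_t)$ are $K$-quasidiscs, with $K$ depending only on $\mathcal F$.

Resonances, small divisors and Jordan blocks are all allowed. The proof does not use [S1] or [S2].

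The next theorem strengthens [S2, Theorem 2]. Whenever (2) and (3) hold, a single $C^\infty$ map satisfies (1) to all orders.

**Theorem B.** Let $B\subset\mathbb R^n$ be open and let $\mu\in C^\infty(B\times D)$ satisfy (2) for all $j$. Let $\phi_t:D\to D$ be the $\mu_t$-quasiconformal homeomorphism fixing $0$ and $1$. For every integer $r\ge1$ and every $\varepsilon\in(0,1)$, the equation $f_{\bar z}=\mu f_z$ has a solution $f\in C^\infty(B\times D)\cap C(B\times\overline D)$ with
$$f(t,\cdot)=h_t\circ\phi_t,\qquad\|h_t-\mathrm{id}\|_{C^r(\overline D)}<\varepsilon,$$
which satisfies the third estimate in (1) for every $j$. If (3) also holds, then so do the other two estimates, with $\alpha=2k/(1+k)$. The constants $C,A$ depend on $j$.

For $r\ge2$ and small $\varepsilon$, the images are therefore convex domains with $C^r$ boundary.

The estimates (1) cannot be added to Theorem A.

**Theorem C.** Let $\dim X=2$. Suppose that near some singular point $\mathcal F$ is generated by $z_1\partial_1+\lambda z_2\partial_2$, with $\lambda\notin[0,\infty)$. Let $\Lambda$ be the leaf containing the punctured separatrix $\{z_2=0\}$.

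1. The leafwise Poincaré metric is not Hölder continuous near any point of $\Lambda$.
2. Suppose $B$ meets $\Lambda$. Then no smooth trivialization of $M$ satisfies (2), and no fibrewise conformal embedding satisfies (1) with $p=1$, with constants locally uniform in $t$.

This applies to generic foliations of $\mathbb P^2$ of degree at least 2. So the uniform polynomial estimates asserted for foliations in [S1, S2] do not hold in the stated generality, and Theorem A cannot be deduced from Theorem B.

### Method

At each scale $N$ we replace a leaf by a model surface that varies holomorphically over a parameter ball of radius about $e^{-N}$. Where the leaf stays close to a singularity, the model continues it by a flat polygon. We transfer a projective structure from each model to the next, keeping a very long jet at the base point. This gives smoothness. A variant of Nehari's criterion gives injectivity.

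Combining high-order corrections with a univalence criterion is an idea of [S2]. Comparing leaves by projection and a Beltrami equation follows [DNS]. Section 5 adapts the Sturm method of [N, GP].

## 2. Preliminaries

In Sections 2–7, $C$ and $c$ denote positive constants depending only on $\mathcal F$. The scale $N$ is large, uniformly for $t$ in a compact set. Put
$$b=\log^2N,\qquad\ell=N^{0.8},\qquad D(r)=\{|\zeta|<r\}.$$

### 2.1. Projective structures

Let $R$ be a simply connected hyperbolic surface with a conformal length element $g$. Write its hyperbolic metric, of curvature $-1$, as $g/\eta_R$. Let $F_R$ be the projective structure defined by a Riemann map of $R$.

The difference of two projective structures is a holomorphic quadratic differential $q$, given by a Schwarzian derivative $\mathcal S$. Its pointwise norm is $\|q\|=4\eta_R^2|q|_g$. On $D$ this is $(1-|w|^2)^2|q(w)|$.

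For a convex domain $P\subsetneq\mathbb C$ and $y=\operatorname{dist}(\cdot,\partial P)$,
$$y/2\le\eta_P\le y,\qquad\|F_P-F_{\rm flat}\|\le2.\tag{4}$$
The second bound follows from the inequality $|a_3-a_2^2|\le(1-|a_2|^2)/3$ for convex maps $h=w+a_2w^2+\cdots$; see [CDO]. The value 2 at a point forces $1+wh''/h'=(1+\omega w^2)/(1-\omega w^2)$ with $|\omega|=1$, so it occurs only for strips.

**Lemma 1.** Let $\iota:W\to R$ be a locally injective holomorphic map of simply connected hyperbolic surfaces. Suppose an inverse branch sending $\iota(x)$ to $x$ exists on the hyperbolic ball of radius $\rho\ge1$ about $\iota(x)$. Then, at $x$, the two hyperbolic metrics have ratio $1+O(e^{-\rho})$, and $\|F_W-\iota^*F_R\|=O(e^{-\rho})$.

*Proof.* In centred uniformizing coordinates, $\iota=a_1w+a_2w^2+\cdots$ maps $D$ to $D$. Schwarz's lemma gives $|a_1|\ge\tanh(\rho/2)$ and $|a_2|,|a_3|\le1-|a_1|^2$. ∎

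### 2.2. Metrics on the leaves

Choose a metric $g_0$ on $T_{\mathcal F}$ such that $\varphi=\log|v|_{g_0}$ is strictly plurisubharmonic for local generators $v$. At a singular point, multiply $v$ by a unit so that $\varphi$ is a positive Hermitian form plus $O(|z|^3)$. Replace $\varphi$ by $\chi\circ\varphi$, where $\chi$ is convex, nondecreasing, constant near $0$, and the identity beyond a small positive number.

This gives a smooth metric $g$ on $T_{\mathcal F}$. It is complete on the leaves, because $|v|\le C|z|$, and has curvature at most $0$. After rescaling $v$, we have $g=|d\zeta|$ near $\Sigma$, where $\zeta$ is the time of the flow $\Phi_\zeta$ of $v$.

Each $L_t$ is thus a Hadamard surface, and the leafwise exponential map shows that $M$ is Hausdorff. Write $G(r)$ for the $g$-ball of radius $r$ about the base point. Recall that a local isometry from a convex planar domain to a Hadamard surface is an isometric embedding with convex image.

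Fix a smooth function $u\ge1$ on $X\setminus\Sigma$, equal to $-\log|z|$ near $\Sigma$. It is $C$-Lipschitz along the leaves. As in [G1, LN], the metric $\sigma=g_0/(A+u)$ has curvature at most $-c$ when $A$ is large. Indeed,
$$\Delta\log\sigma=\Delta\varphi-\frac{\Delta u}{A+u}+\frac{|\nabla u|^2}{(A+u)^2}.$$
Away from $\Sigma$ the first term dominates. Near $\Sigma$ we have $\Delta u\le0$ and $-2\Delta u+4|\nabla u|^2=4|v|^2/|z|^2\ge c$. The Ahlfors–Schwarz lemma now gives
$$\eta_{L_t}\le Cu.\tag{5}$$

### 2.3. Polygons

The next lemma replaces linearization. Let $\lambda_j$ be the distinct eigenvalues at the singular point concerned.

**Lemma 2.** If $x\in L_t$ and $u(x)\ge b$, there is a function $p(\zeta)=\min_j(a_j-\operatorname{Re}\lambda_j\zeta)$ with the following property. The set $\{p>b/2\}\cap D(N^2)$ contains $0$, the flow $\Phi_\zeta x$ is defined on it, and there
$$|u(\Phi_\zeta x)-p(\zeta)|\le C\log N.$$

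*Proof.* Fix a large constant $m\ge10$. Rescale a Jordan basis so that the linear part of $v$ is $A_0+O(N^{-m})$, with $A_0$ diagonal. For the corresponding Euclidean norm, put $u_N=-\log|z|_N=u+O(\log N)$. On $\{u>b/8\}$ we have
$$v=A_0z+O(N^{-m}|z|_N),\qquad Dv=A_0+O(N^{-m}).$$

The function $\log|e^{A_0\zeta}z|_N$ is convex in $\zeta$. The Hessian of $u_N$ along an orbit depends only on $z$, $v$ and $Dv\cdot v$, each divided by $|z|_N$. It is therefore at most $CN^{-m}$. Hence
$$\tilde u=u_N-N^{-9}\operatorname{dist}_g(x,\cdot)^2$$
is concave on the component of $\{u>b/8\}$ containing $x$.

The component $\Omega$ of $\{\tilde u>b/4\}$ containing $x$ is convex. Indeed, by concavity, the set of points joined to a given point by a geodesic in $\Omega$ is open and closed in $\Omega$. The flow therefore identifies $\Omega$ with a convex planar domain. Set
$$a_j=\sup_{\Omega\cap D(N^3)}(\tilde u+\operatorname{Re}\lambda_j\zeta),$$
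so that $\tilde u\le p$ on $\Omega\cap D(N^3)$.

Conversely, let $\zeta\in\Omega\cap D(N^2)$ with $\tilde u(\zeta)\ge b/3$. Fix a direction $\omega$ for which the numbers $\operatorname{Re}\lambda_j\omega$ are distinct. Along the diagonal flow in that direction, the logarithms of the norms of the eigenspace components are affine with distinct slopes. So at some time at most $C_1\log N$, one component exceeds all the others by a factor $N^5$. Here $C_1$ does not depend on $m$.

For $m$ large, Gronwall's inequality gives the same conclusion for the true flow, up to a factor 2. We obtain $\zeta'\in\Omega$ and $j$ with
$$|\zeta'-\zeta|\le C_1\log N,\qquad\nabla(\tilde u+\operatorname{Re}\lambda_j\zeta)|_{\zeta'}=O(N^{-5}).$$
By concavity, $a_j\le\tilde u(\zeta')+\operatorname{Re}\lambda_j\zeta'+1$. Hence $p(\zeta)\le\tilde u(\zeta)+C\log N$.

It follows that $\tilde u$ cannot drop to $b/3$ along a segment from $0$ in $\{p>b/2\}\cap D(N^2)$. This set thus lies in $\Omega$, and the estimate holds on it. ∎

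## 3. Models of a leaf

Fix $\theta\in(0,1)$ such that every sector $\{\operatorname{Re}\lambda_i\zeta<0,\ \operatorname{Re}\lambda_j\zeta<0\}$ with $\lambda_i/\lambda_j\notin\mathbb R$ has opening at most $(1-\theta)\pi$. Put
$$\beta=\theta/100,\qquad\gamma=\beta/20.$$

An **$N$-model** of $L_t$ is a simply connected hyperbolic surface $R$ with a base point $o$, a conformal metric $g$, and finitely many disjoint open *chambers* not containing $o$. Each chamber is identified conformally and isometrically with a convex domain $P\subsetneq\mathbb C$ containing $0$.

The *height* $y$ is $\operatorname{dist}(\cdot,\partial P)$ on each chamber and $0$ elsewhere. It is 1-Lipschitz. We require:

* **(M1)** The ball $G(\ell)\subset R$ is identified with $G(\ell)\subset L_t$, preserving $g$. On it, $b+u\asymp b+y$.
* **(M2)** $\eta_R\le C(b+y)$.
* **(M3)** Each chamber is labelled *wide* or *narrow*. A wide chamber is a half-plane. A narrow chamber satisfies $\eta_P(\zeta)\le(1-\theta)|\zeta|+CN^{0.9}$.
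* **(M4)** For each chamber, $y(0)\le C\ell$ and $P\cap G(\ell)\subset D(4\ell)$. Put $r_P=cN^{0.9}$ if $P$ is wide and $r_P=N$ if it is narrow. There is an isometric embedding $\iota:P\cap D(r_P)\to L_t$, compatible with (M1), such that $u\circ\iota\asymp b+y$.

**Proposition 3.** Let $t_0\in B$ and $\tau=\exp(-N^{1+\gamma})$. For $|t-t_0|<2\tau$ there are $N$-models $R_t$ of $L_t$ and conformal embeddings $w_t:(R_t,o)\to(D,0)$ whose images contain $D(1-N^{-10})$. The function $(t,x)\mapsto w_t(x)$, for $x\in G(\ell)\subset L_t$, is holomorphic on this open subset of $M$.

*Proof.* **Step 1: chambers.** Work in $L_{t_0}$. For $x\in G(2\ell)$ with $u(x)\ge4b$, take $p_x$ from Lemma 2. Let $Q_x$ be the image of $\{p_x>b\}\cap D(N^{0.85})$ under the flow. Choose a maximal disjoint family of these sets. It is finite, since $Q_x$ contains the unit ball about $x$.

Every $x'\in G(2\ell)$ with $u(x')\ge4b$ lies in a chosen $Q_x$, at a point where $p_x>3b$. To see this, join a point of some nonempty intersection $Q_x\cap Q_{x'}$ to $x'$ by a geodesic in $Q_{x'}$. Along it $u\ge b-C\log N$, so it cannot leave the image of $\{p_x>b/2\}\cap D(N^2)$. Also $\operatorname{dist}(x,x')<4\ell$.

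For a chosen $x$, consider the indices with $a_j\le N^{0.9}$. There is at least one, since $p_x(0)\le C\ell$.

* If the corresponding $\lambda_j$ are positive multiples of one another, let $p^*$ be the minimum over these indices only, and call the chamber wide.
* Otherwise let $p^*=p_x$, and call the chamber narrow.

Put $P=\{p^*>2b\}$. In both cases $p^*=p_x$ on $D(r_P)$. A narrow $P$ lies either in a strip of width $O(N^{0.9})$, or in a sector of opening at most $(1-\theta)\pi$ with vertex in $D(CN^{0.9})$. This gives (M3).

Let $W\subset L_{t_0}$ be the union of $G(2\ell)$ and the images of the sets $P\cap D(N^{0.85})$. Form $R$ by enlarging each $P\cap D(N^{0.85})$ abstractly to $P$. It is Hausdorff, because the arcs $|\zeta|=N^{0.85}$ stay away from $G(2\ell)$. It is simply connected by van Kampen's theorem, because each chamber meets $G(2\ell)$ in a nonempty convex set.

**Step 2: moving the leaf.** By Kodaira's theorem, $X$ is projective. Through each regular point take the hyperplane orthogonal to the leaf. Continue the plaque of $t$ along $G(N)\subset L_{t_0}$ and intersect it with these hyperplanes. This defines $\Psi^0_t:G(N)\to L_t$, holomorphic in $t$.

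Here are the estimates. On $G(N)$ the distance to $\Sigma$ is at least $e^{-CN}$. By Gronwall's inequality, corresponding orbits separate by a factor at most $e^{CN}$. In the equation for the time correction needed to reach the hyperplane, the derivative in the unknown has modulus at least $e^{-CN}$, and the first two derivatives in all variables are at most $e^{CN}$. The correction vanishes at $t=t_0$. By the implicit function theorem its $C^1$ norm is at most $e^{CN}\tau$. So $\Psi^0_t$ is locally $(1+e^{-N})$-bi-Lipschitz and changes $u$ by $O(1)$.

Put $x(t)=\Psi_t^0(x)$ for each chosen $x$. Gronwall's inequality likewise gives
$$u(\Phi_\zeta x(t))=u(\Phi_\zeta x)+O(1)\quad\text{on }\{p_x>b\}\cap D(N).\tag{6}$$

On $Q_x$, write $\Psi_t^0(\Phi_\zeta x)=\Phi_{\zeta+e_t(\zeta)}x(t)$. Then $e_t$ is holomorphic in $t$ and $\|e_t\|_{C^1}\le e^{-N}$. Multiply $e_t$ by a smooth cutoff with bounded gradient, equal to 1 near $\{p_x=b\}$ and to 0 on $\{p_x\ge2b\}$. Make a similar correction near $o$, so that $o\mapsto o_t$.

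We obtain $\Psi_t:W\to L_t$, holomorphic in $t$, locally $(1+Ce^{-N})$-bi-Lipschitz, and isometric on the chambers. Let $R_t$ be $R$ with the metric $\Psi_t^*g$ on $W$ and the unchanged flat metric on the chambers.

Since $\Psi_t$ is now a local isometry to a Hadamard surface, it identifies the balls of radius $\ell$. Outside the chambers $u\le4b+O(1)$. With Lemma 2 and (6), this proves (M1) and (M4).

**Step 3: (M2).** The pullback of $\sigma$ to $W$ is at least $cg/(b+y)$. For a chamber $P$, choose $\zeta_0$ with $|\zeta_0|=N^{0.82}$ and $\operatorname{dist}(\zeta_0,P)\ge|\zeta_0|/2$. On $P$ set
$$\sigma_P=\Big|\frac{\zeta}{\zeta-\zeta_0}\Big|\,\frac{|d\zeta|}{\eta_{\{p^*>0\}}}.$$
The first factor is at most 3, so the curvature is at most $-1/9$. The second factor is comparable to $g/(b+y)$, and hence to $\sigma$ on $P\cap W$.

For a suitable $C$, we thus have $C\sigma_P<\sigma$ where $|\zeta|\le5\ell$, and $C\sigma_P>\sigma$ where $N^{0.84}\le|\zeta|<N^{0.85}$. Taking maxima on the overlaps gives a continuous metric on $R_t$ that is at least $cg/(b+y)$. Locally it is a maximum of metrics of curvature at most $-c$. Ahlfors' lemma gives hyperbolicity and (M2).

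**Step 4: coordinates.** Let $w_*:(R_{t_0},o)\to(D,0)$ be a Riemann map. In this coordinate the Beltrami coefficient $\nu_t$ of $R_t$ is holomorphic in $t$, and $\|\nu_t\|_\infty\le Ce^{-N}$. Extend it by zero.

The solution $H_t$ fixing $0,1,\infty$ is holomorphic in $t$ and is $O(e^{-N})$-close to the identity on $\overline D$ [AB]. Take $w_t=(1-N^{-11})H_t\circ w_*$. It is holomorphic along the leaves and along the holomorphic sections $t\mapsto\Psi_t(x)$. Cauchy's formula on loops moved by $\Psi_t$ shows that it is jointly holomorphic. ∎

## 4. Comparing two models

Let $R$ be an $N$-model and $R'$ an $N^{1+\gamma}$-model of the same $L_t$. Primes refer to $R'$. The next two estimates and Lemma 4 hold in both models.

By (M2), a point of height $y\ge b^2$ has a hyperbolic ball of radius $c\log(y/b)$ inside its chamber. Lemma 1 gives, at such a point,
$$\eta_R/\eta_P=1+O((b/y)^c),\qquad\|F_R-F_P\|=O((b/y)^c).\tag{7}$$
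Together with (4) and (M2), this yields
$$\eta_R\le(1+o(1))(y+Cb^2)\quad\text{everywhere}.\tag{8}$$

Call a path from $o$ *short* if its hyperbolic length is less than $(1+2\beta)\log N$.

**Lemma 4.** Let a short path end at $x$.

1. Its $g$-length is at most $N^{1.03}$.
2. If $y(x)\le N^{0.35}$, its $g$-length is less than $N^{0.7}$.
3. If $x$ lies in a narrow chamber and $y(x)\ge b^2$, then $|\zeta(x)|\le N^{1-\beta}$.

*Proof.* Let $s$ be the $g$-length. At arclength $s_1$ the height is at most $\min(s_1,\,y(x)+s-s_1)$. Integrating (8) gives part 1. It also gives part 2, since otherwise the hyperbolic length would be at least $(0.7+0.35-o(1))\log N$.

For part 3, the last point of height $b^2$ lies in $G(N^{0.7})$, so it has $|\zeta|\le N^{0.81}$. Afterwards the path stays in the chamber and (7) applies. By (8), reaching $|\zeta|=N^{0.901}$ costs at least $(0.901-o(1))\log N$. By (M3), continuing to $|\zeta|=N^{1-\beta}$ costs at least
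$$\Big(\frac{0.099-\beta}{1-\theta}-o(1)\Big)\log N.$$
The sum exceeds $(1+7\beta)\log N$. ∎

**Proposition 5.** Let $V\subset R'$ be the hyperbolic ball of radius $(1+\frac32\beta)\log N$ about $o$. There are a conformal local $g$-isometry $\kappa:V\to R$, equal to the identity on $V\cap G(N^{0.3})$, and a set of *cut points* in $V$, with these properties.

* **(T1)** If $x$ is not a cut point, then $\|\kappa^*F_R-F_{R'}\|(x)\le N^{-c}$. The hyperbolic distances from $o$ to $x$ and from $o$ to $\kappa x$ differ by at most $N^{-c}$.
* **(T2)** If $x$ is a cut point, that norm is at most $2+N^{-c}$. The hyperbolic distance from $o$ to $x$ is at least $0.29\log N$. The point $\kappa x$ lies in a wide chamber, at height at least $N^{1/4}$.
* **(T3)** If $x$ lies in a wide chamber and $y'(x)\ge N^{0.1}$, then $x$ is not a cut point, $\kappa x$ lies in a wide chamber, and $y(\kappa x)\ge cy'(x)$.

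*Proof.* **Pairing chambers.** By (M1), a point of $G(N^{0.7})$ with $u\ge b^2$ lies in a chamber $P$ of $R$ and in a chamber $P'$ of $R'$. Call these chambers *paired*.

Take two such points in one chamber. The segment joining them has length at most $2N^{0.7}$ by (M4), so it lies in $G(\ell)$. Height is concave, so $u\ge cb^2$ on the segment. It therefore lies in a single chamber of the other model.

Thus each chamber has at most one partner. The planes of two partners can be identified compatibly with (M1) at all these points. Their origins differ by $O(N^{0.81})$, which is negligible below.

**Shapes of partners.** Put $r=\frac12\min(r_P,r_{P'})$. Then
$$\{y'\ge Cb\}\cap D(r)\subset P,\qquad\{y\ge Cb\}\cap D(r)\subset P'.\tag{9}$$
Indeed, follow the segment from a common point with $u\ge b^2$. As long as it stays in both chambers, the two embeddings in (M4) agree on it, so $b+y\asymp b+y'$. If one height stays above $Cb$, the other cannot tend to zero.

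Suppose $P$ is narrow. If $P'$ were a half-plane, (9) would give $\eta_P\ge(1-o(1))|\zeta|$ at distance $N^{0.9+\gamma/2}$ along its inner normal. This contradicts (M3). So $P'$ is narrow, and (9) gives $|y-y'|\le Cb$ on $D(N/10)$.

Suppose $P$ is wide, and normalize it to $\{\operatorname{Im}\zeta>0\}$. By (9), $P'$ has a boundary point within $Cb$ of $0$. A supporting line there misses $D(r)\cap\{\operatorname{Im}\zeta\ge Cb\}$, so its slope is $O(b/r)$. Hence $y'\le y+N^{0.2}$ on $D(N^{1.05})$. If $P'$ is also wide, then $|y-y'|\le N^{0.2}$ there.

**Definition of $\kappa$.** On $V\cap\{y'<2N^{0.3}\}$, which lies in $G(N^{0.7})$, take the identity. Now let $x\in V$ with $y'(x)>N^{0.3}$. The last point of height $N^{0.3}$ on a short path to $x$ shows that the chamber of $x$ has a partner. Use the planar identification. By Lemma 4 and the comparisons above, it sends $x$ into the partner, with
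$$y(\kappa x)\ge y'(x)-N^{0.2}.$$
The two definitions agree on their overlap.

Call $x$ a *cut point* if $y'(x)>N^{0.3}$, its chamber is narrow, and the partner is wide. Property (T3) follows from the above and (M1).

**(T2).** Apply (7) in both models. The structure $F_P$ is flat, and $F_{P'}$ differs from it by at most 2, by (4). Norms transfer from $R$ to $R'$ with a bounded factor, because $\eta_{R'}\le Cy'\le Cy\le C\eta_R$. The bound on the distance follows from (8).

**(T1).** Consider two kinds of points:

* points of $G(N^{0.7})$;
* points in partners of the same type, with $\max(y,y')\ge N^{0.3}$, and with $|\zeta|\le2N^{1.03}$ (wide) or $|\zeta|\le2N^{1-\beta}$ (narrow).

For the first kind use the common domain $G(\ell)$, and for the second use $P\cap P'$. By (8) and the height comparisons, this domain contains a hyperbolic ball of radius $c\log N$ about the point in each model. By Lemma 1, the hyperbolic metrics and the Fuchsian structures agree there up to $O(N^{-c})$. Every non-cut point of $V$ is of one of these kinds.

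By Lemma 4, a short path to a non-cut $x$, or to $\kappa x$, consists of a part in $G(N^{0.7})$, possibly followed by a part of height at least $N^{0.35}$ in the last chamber. It therefore transfers to the other model, with hyperbolic length multiplied by $1+O(N^{-c})$. Apply this to the geodesic in $R'$, and then to the geodesic in $R$. After decreasing $c$, this proves (T1). ∎

## 5. A convex class of univalent maps

Fix $a\in(0,1)$. Let $\mathcal N_\varepsilon$ be the set of holomorphic quadratic differentials $S$ on $D$ satisfying:

* **(N1)** $\|S\|\le2+2d^a$ everywhere, and $\|S\|\le\varepsilon$ on $\{d\ge\varepsilon\}$.
* **(N2)** Put $U=(2-\|S\|)/8$. On every hyperbolic geodesic, with arclength $s$,
$$\int(\psi'^2+U\psi^2)\,ds\ge\frac1{16}\int d\cdot\psi^2\,ds\qquad\text{for all }\psi\in C_c^1(\mathbb R).$$

This set is convex, rotation invariant, and compact under locally uniform convergence.

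**Lemma 6.** Let $\varepsilon$ be small and $S\in\mathcal N_\varepsilon$. The solution $h=w+O(w^3)$ of $\mathcal Sh=S$ extends to a continuous injection $\overline D\to\mathbb C$. The map $S\mapsto h\in C(\overline D)$ is continuous, and $h\to\mathrm{id}$ uniformly as $\varepsilon\to0$.

*Proof.* Along a geodesic, $Z=(dh/ds)^{-1/2}$ satisfies $Z''=(\frac14-\frac12S\,w_s^2)Z$. So $Y=|Z|$ satisfies $Y''\ge UY$. The same holds for every Möbius image of $h$, away from its poles.

On a radius, $Y(0)=\sqrt2$ and $Y'(0)=0$. Up to $s_0=\log(1/\varepsilon)$ we have $U\ge1/8$. Hence $Y$ is convex there, $Y\ge\cosh(s/\sqrt8)$, and $Y(s_0)\le4Y'(s_0)$.

Beyond $s_0$ we have $U\ge-e^{-as}$. Suppose $Y>0$ on $[s_0,s]$, and let $m$ be the maximum of $Y'$ on this interval. Then
$$Y'(s)\ge m-m\int_{s_0}^\infty(4+x)e^{-ax}\,dx\ge m/2.$$
It follows that $Y\ge c(1+s)$ for all $s$. So $h$ has no poles and $|dh/ds|\le C(1+s)^{-2}$. This uniform bound gives the continuous extension and both convergence statements.

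Suppose $h(z)=h(z')$ for distinct $z,z'\in\overline D$. Put $\tilde h=1/(h-h(z))$. Choose a maximal pole-free open interval of the geodesic between $z$ and $z'$. Then $\tilde h\to\infty$ at both ends. With $Y=|d\tilde h/ds|^{-1/2}$, the variable $\xi=\int Y^{-2}ds$ therefore runs over all of $\mathbb R$.

Take $\psi=Y\chi(\xi/T)$, where $\chi$ is a cutoff equal to 1 near 0. Integration by parts gives
$$\int(\psi'^2+U\psi^2)\,ds\le\int\Big(\frac{d}{d\xi}\chi(\xi/T)\Big)^2d\xi=O(1/T).$$
This contradicts (N2) as $T\to\infty$. ∎

## 6. The iteration on one leaf

Let $N_0$ be large, and put
$$N_{k+1}=N_k^{1+\gamma},\qquad\delta_k=N_k^{-1-\beta/2},\qquad r_k=1-\delta_k,\qquad m_k=\lceil N_k^{1+\beta/4}\rceil.$$
Let $R_k$ be any $N_k$-models of one leaf, with embeddings $w_k$ as in Proposition 3. Regard $R_k$ as a subset of $D$. By Lemma 1, the hyperbolic metrics and Fuchsian structures of $R_k$ and $D$ agree up to $O(N_k^{-8})$ on $\{d\ge N_k^{-2}\}$.

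Proposition 5 gives locally injective holomorphic maps
$$\kappa_k:\{d>N_k^{-1-\beta}\}\to D$$
that continue the germs $w_k\circ w_{k+1}^{-1}$ at $0$. On $\overline{D(r_k)}$, Schwarz's lemma bounds their hyperbolic derivative by 2 and gives $d\circ\kappa_k\ge\delta_k/2$.

Fix a sufficiently small $c_*\le\gamma/100$ and put $\epsilon_k=N_k^{-c_*}$. On $D(r_k)$, properties (T1) and (T2) become:

* at non-cut points, $\|\mathcal S\kappa_k\|\le\epsilon_k$ and $d\circ\kappa_k\le(1+\epsilon_k)d$;
* at cut points, $\|\mathcal S\kappa_k\|\le2+\epsilon_k$ and $d\le N_k^{-1/4}$.

We may assume $\sum_{i\ge j}\epsilon_i\le2\epsilon_j$, and likewise for the $\delta_i$.

Start with $S_0=0$. Given $S_k$ on $D$, define
$$\tilde S_k=\kappa_k^*S_k+\mathcal S\kappa_k,\qquad\hat S_k(w)=r_k^2\,\tilde S_k(r_kw)=\sum s_nw^n,$$
$$S_{k+1}=\hat S_k+E_k,\qquad E_k=\sum_{n<m_k}(r_k^{-n-2}-1)s_nw^n.$$
Then $S_{k+1}$ is holomorphic on $D$, and **$S_{k+1}-\tilde S_k$ vanishes to order $m_k$ at $0$.**

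We claim that $\sup\|S_k\|\le4k$ and that
$$\|S_{k+1}\|(w)\le\|S_k\|(\kappa_k(r_kw))+2\epsilon_k+2\cdot\mathbf 1[r_kw\text{ is a cut point}],\tag{10}$$
$$\|S_{k+1}\|(w)\le(d(w)/\delta_k)^2\log N_k.\tag{11}$$

Argue by induction. Pullback by the self-map $w\mapsto\kappa_k(r_kw)$ of $D$ does not increase norms. So $\hat S_k$ satisfies (10) with $\epsilon_k$ in place of $2\epsilon_k$.

By the Dirichlet kernel estimate, partial sums of degree less than $m_k$ increase $\sup\|\cdot\|$ by a factor at most $C\log m_k$. The multiplier defining $E_k$ is monotone and is $O(m_k\delta_k)$. Since $k=O(\log\log N_k)$, summation by parts gives
$$\sup\|E_k\|\le C(k+1)m_k\delta_k\log m_k\le\epsilon_k.$$
This proves (10) and $\sup\|S_{k+1}\|\le4(k+1)$.

Next, $|\tilde S_k|\le C(k+1)\delta_k^{-2}$ on $D(r_k)$. Also $|E_k|\le Cm_k^2\epsilon_k$ on $|w|=1-1/m_k$, and hence on $D$, because $\deg E_k<m_k$. This proves (11).

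Given $k$ and $w\in D$, define the *backward orbit* by $z_k=w$ and $z_j=\kappa_j(r_jz_{j+1})$. Call step $j$ a *cut* if $r_jz_{j+1}$ is a cut point. The next lemma shows that the contributions 2 in (10) do not accumulate.

**Lemma 7.** If $w$ lies in a wide chamber of $R_k$ at height at least $N_k^{1/4}$, then $\|S_k\|(w)\le N_k^{-c_*/5}$.

*Proof.* Follow the backward orbit, performing step $j$ as long as $d(z_{j+1})\ge\epsilon_j\delta_j$. The segment from $z_{j+1}$ to $r_jz_{j+1}$ then has hyperbolic length at most $c_*\log N_j+O(1)$.

By (8) and (T3), such a step divides the height by at most $N_j^{3c_*}$. Moreover
$$\prod_{j<k}N_j^{3c_*}\le N_k^{3c_*/\gamma}\le N_k^{0.03}.$$
Inductively, all the points involved lie in wide chambers at height at least $N_k^{0.22}$, and no step performed is a cut.

By Lemma 4, the height of $r_jz_{j+1}$ is at most $N_j^{1.03}$. So the process ends at some $z_i$ with $N_i\ge N_k^{0.21}$. Either $i=0$ and $S_i=0$, or (11) gives
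$$\|S_i\|(z_i)\le\epsilon_{i-1}^2\log N_{i-1}\le\epsilon_i.$$
By (10), $\|S_k\|(w)\le5\epsilon_i\le N_k^{-c_*/5}$. ∎

**Proposition 8.** Take $a=c_*/10$. Given $\varepsilon>0$, if $N_0$ is large enough then $S_k\in\mathcal N_\varepsilon$ for all $k$.

*Proof.* If the backward orbit of $w$ has no cut, then $\|S_k\|(w)\le4\epsilon_0$. Otherwise let $j$ be the largest index of a cut. By Schwarz's lemma, $d(w)\le d(r_jz_{j+1})\le N_j^{-1/4}$. This proves the second part of (N1). By (T2), Lemma 7 and (10),
$$\|S_j\|(z_j)\le N_j^{-c_*/5},\qquad\|S_k\|(w)\le2+2N_j^{-c_*/5}.\tag{12}$$

Suppose now that $\|S_k\|(w)>1$. Then
$$\|S_j\|(z_j)<\tfrac14,\qquad\|S_i\|(z_i)>\tfrac12\quad(j<i\le k).$$
These open conditions determine $j$. So $j$ is constant on each component of $\{\|S_k\|>1\}$.

By (11), $d(z_{j+1})\ge\delta_j/\log N_j$. For $j<i<k$ we have $d(z_i)\le(1+\epsilon_i)(d(z_{i+1})+\delta_i)$, so $d(z_{j+1})\le2d(w)+4\delta_{j+1}$. Since $\delta_{j+1}=\delta_j^{1+\gamma}$, we conclude that
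$$N_j^{-2}\le d(w)\le N_j^{-1/4}.\tag{13}$$
With (12), this proves (N1).

For (N2), note that $U\ge1/8$ where $\|S_k\|\le1$. Let $I$ be a component of $\{\|S_k\|>1\}$ on a geodesic, and put $N=N_j$. By (12) and (13), we have $|I|\le5\log N$, and $U\ge-N^{-c_*/5}$ on $I$.

Since $\|S_k\|\le4$, Cauchy's estimates show that $\|S_k\|$ is uniformly Lipschitz in the hyperbolic metric. So $U\ge1/16$ on an initial segment $J\subset I$ of length $\min(|I|,c)$.

If $J=I$, the required inequality on $I$ is immediate. Otherwise, Cauchy–Schwarz gives
$$\int_I\psi^2\le C\log^2N\,\Big(\int_I\psi'^2+\frac1{16}\int_J\psi^2\Big).$$
Therefore, using (13) in the last step,
$$\int_I(\psi'^2+U\psi^2)\ge\Big(\frac1{C\log^2N}-N^{-c_*/5}\Big)\int_I\psi^2\ge\int_Id\cdot\psi^2.$$
Summing over $I$ proves (N2). ∎

## 7. Proof of Theorem A

**A smooth projective structure.** Work first over a relatively compact coordinate ball in $B$. Put $\tau_k=\exp(-N_k^{1+\gamma})$.

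For each $k$, take a partition of unity $\{\chi_{k,\alpha}\}$ subordinate to balls of radius $\tau_k$, with bounded overlap and $|\nabla^p\chi_{k,\alpha}|\le C_p\tau_k^{-p}$. On each doubled ball, Proposition 3 provides $N_k$-models and holomorphic coordinates $w_{k,\alpha}$.

By (5) and (M2), the ball $G(N_k^{0.8})$ contains a hyperbolic ball of radius $c\log N_k$ about $o$, both in the model and in $L_t$. Schwarz's lemma therefore shows that
$$w_{k,\alpha}\circ\phi_t^{-1}\text{ is }o(1)\text{-close to a rotation on compact subsets of }D,\tag{14}$$
uniformly in $t$ and $\alpha$. In particular $\phi$ is continuous on $M$, and $(\pi,\phi)$ is a homeomorphism onto $B\times D$.

Take a chain $\boldsymbol\alpha=(\alpha_0,\dots,\alpha_k)$ and a parameter $t$ lying in all its doubled balls. Section 6 produces $S_{\boldsymbol\alpha}(t,\cdot)\in\mathcal N_\varepsilon$. The recursion shows that its Taylor coefficients are holomorphic in $t$. Being locally bounded, it is jointly holomorphic.

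Let $q_{\boldsymbol\alpha}$ be the fibrewise projective structure whose Schwarzian in the coordinate $w_{k,\alpha_k}$ is $S_{\boldsymbol\alpha}$. Projective structures form an affine space, so we can set
$$q_k=\sum_{\boldsymbol\alpha}\chi_{0,\alpha_0}\cdots\chi_{k,\alpha_k}\,q_{\boldsymbol\alpha}.$$
Then
$$q_{k+1}-q_k=\sum\chi_{0,\alpha_0}\cdots\chi_{k+1,\alpha_{k+1}}\big(q_{\alpha_0\dots\alpha_{k+1}}-q_{\alpha_0\dots\alpha_k}\big).$$

Fix a compact set $Q\subset M$ and let $k$ be large. By (14), $|w_{k+1,\alpha}|\le\rho<1$ on a fixed neighbourhood of $Q$. In that coordinate the bracket equals $S_{k+1}-\tilde S_k$. It is bounded by $N_k^3$ on $D(r_k)$ and vanishes to order $m_k$. So it is $O(e^{-c_Qm_k})$ near $Q$.

Each bracket is holomorphic for parameters within distance $\tau_{k+1}$ of the support of its coefficient. At each point at most $C^{k+2}$ terms are nonzero. Cauchy's estimates give
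$$\|q_{k+1}-q_k\|_{C^p(Q)}\le C_{p,Q}\,C^k(k+2)^p\exp\big(pN_k^{(1+\gamma)^2}-c_QN_k^{1+\beta/4}\big).$$
Since $(1+\gamma)^2<1+\beta/4$, this is summable for **every** $p$. So $q_k$ converges to a $C^\infty$ fibrewise projective structure $q$.

By (14), and because $\mathcal N_\varepsilon$ is compact, convex and rotation invariant, the Schwarzian of $q$ in the coordinate $\phi_t$ belongs to $\mathcal N_\varepsilon$. The exponent $a$ depends only on $\mathcal F$. A partition of unity on $B$ therefore yields such a $q$ on all of $M$.

**The developing map.** By Lemma 6, $q$ has developing maps $h_t\circ\phi_t$, where $h_t$ is injective on $\overline D$, is continuous in $t$ with values in $C(\overline D)$, and is uniformly close to the identity.

Approximate the continuous family of 2-jets of $\phi_t$ at $o_t$ by a smooth family. Let $f|_{L_t}$ be the developing map of $q$ with this 2-jet. Smooth dependence of solutions of differential equations on parameters shows that $f$ is $C^\infty$.

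Moreover $f|_{L_t}=A_t\circ h_t\circ\phi_t$, where $A_t$ is Möbius, continuous in $t$, and as close to the identity as we wish. After decreasing $\varepsilon$, this proves parts 2 and 3. The map $(\pi,f)$ is an injective local diffeomorphism, which proves part 1.

**Quasidiscs.** Consider the convex polygons whose outer normals lie in the fixed finite set determined by the eigenvalues at a singular point. Normalize a marked point to be $0$, at distance 1 from the boundary. This family is compact in the Carathéodory topology.

Under the hypothesis of part 4, it contains no strip. So the constant 2 in (4), (T2), (10) and (12) can be replaced by some $2k_0<2$. For large $N_0$, all our Schwarzians then have norm at most $1+k_0<2$. The Ahlfors–Weill theorem [Ah] gives quasiconformal extensions with uniformly bounded dilatation. ∎

## 8. Proof of Theorem B

Put $K=(1+k)/(1-k)$. By Mori's theorem [Ah], a $K$-quasiconformal self-homeomorphism of $D$ fixing $0$ is $1/K$-Hölder with constant 16. The same holds for its inverse.

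**Cutting off $\mu$.** Suppose two coefficients bounded by $k$ agree on $\{d>\rho\}$. Then their solutions $\psi_1,\psi_2:D\to D$ fixing $0$ and $1$ satisfy
$$\|\psi_1-\psi_2\|_\infty\le C\rho^{1/(2K^3)}.\tag{15}$$
Indeed, $\kappa=\psi_1\circ\psi_2^{-1}$ and its inverse are conformal on $\{d>s\}$, where $s=16\rho^{1/K}$. By the Schwarz–Pick lemma, $\kappa$ is $O(\sqrt s)$-close to a rotation on $\{d\ge2\sqrt s\}$. By Mori's theorem it is $O(s^{1/(2K^2)})$-close to that rotation on $\overline D$. Finally, $\kappa(1)=1$.

Let $\rho_n=2^{-An}$, and let $\phi^{(n)}$ be the normalized solution for $\mu\mathbf 1_{\{d>\rho_n\}}$. Put $\kappa_n=\phi^{(n)}\circ(\phi^{(n+1)})^{-1}$ and $m=2^{n+1}$. Choose $A$ so that, for large $n$,
$$\|\kappa_n-\mathrm{id}\|_\infty\le2^{-(r+5)n},\qquad|\phi^{(n+1)}|>1-1/m\ \text{ on }\Gamma_n=\{d=3\rho_n\}.$$

Call a sequence of functions *moderate* if each of its derivatives is $O(2^{Cn})$, with $C$ depending on the derivative. The sequence $\phi^{(n)}$ is smooth and moderate on $B\times\{d>2\rho_n\}$.

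To see this, reflect the coefficient in the unit circle. It is then a smooth moderate function of $t$ with values in $L^\infty$. The solution fixing $0,1,\infty$ is a bounded holomorphic $C(\overline D)$-valued function of the coefficient on the ball of radius $(1+k)/2$ [AB]. This bounds the $t$-derivatives. For mixed derivatives, differentiate the Beltrami equation in $t$ and apply interior Schauder estimates on discs whose radius is a fixed power of $\rho_n$.

**Iteration.** Start from $h_{n_0}=\mathrm{id}$. Let $h_{n+1}$ be the Taylor polynomial of degree $m$ of $h_n\circ\kappa_n$.

For a polynomial $h$ of degree at most $2^n$, Bernstein's inequality gives $|h\circ\kappa_n-h|\le2^{-(r+4)n}\|h\|_\infty$. This difference is holomorphic on $D(1-1/m)$. By Cauchy's estimates, $h_{n+1}=h_n+\mathcal E_n(t)h_n$ for a linear operator with
$$\|\mathcal E_n(t)h\|_{C^r(\overline D)}\le C2^{-3n}\|h\|_\infty.$$
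For large $n_0$, the $h_n$ therefore converge in $C^r(\overline D)$, uniformly in $t$, to a map $h_t$ within $\varepsilon$ of the identity. By (15), $f_n=h_n\circ\phi^{(n)}$ converges uniformly on $B\times\overline D$ to $f=h_t\circ\phi_t$.

**Derivatives.** The matrix entries of $1+\mathcal E_n$ are
$$\frac1{2\pi i}\oint_{\Gamma_n}(\phi^{(n)})^l\,(\phi^{(n+1)})^{-j-1}\,d\phi^{(n+1)},\qquad j,l\le m,$$
so they are moderate. By induction on $|\nu|$,
$$\|\partial_t^\nu h_{n+1}\|_\infty\le(1+C2^{-3n})\|\partial_t^\nu h_n\|_\infty+O(2^{C_\nu n}).$$
Hence $h_n$ is moderate, and so is $f_n$ on $\{d>2\rho_n\}$.

If $2^nd(z)^K\ge C$, then $d(\phi^{(n+1)}(z))\ge2/m$. The formula for the Taylor remainder gives
$$f_n(z)-f_{n+1}(z)=\frac{\phi^{(n+1)}(z)^{m+1}}{2\pi i}\oint_{\Gamma_n}\frac{f_n\,d\phi^{(n+1)}}{(\phi^{(n+1)})^{m+1}\big(\phi^{(n+1)}-\phi^{(n+1)}(z)\big)}.$$
Each derivative of this expression is $O\big(2^{Cn}\exp(-c2^nd(z)^K)\big)$. Sum from the first admissible $n$. This shows that $f$ is $C^\infty$ and that every derivative is bounded by a power of $1/d$.

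Finally, assume (3). With $d=d(z)$, consider
$$\xi\mapsto\frac{f(t,z+d\xi/2)-f(t,z)}{f(t,z+d/4)-f(t,z)},\qquad\xi\in D.$$
These are normalized $K$-quasiconformal embeddings whose coefficients are bounded in $C^\infty$. They form a precompact family in $C^\infty_{\rm loc}$. Every limit is quasiconformal with smooth coefficient, hence a diffeomorphism. So at $0$ their $\xi$-derivatives are comparable to 1 and their higher derivatives are bounded. With Mori's theorem, this gives the first two estimates in (1), with $\alpha=1-1/K$. ∎

## 9. Proof of Theorem C

**Part 1.** In a flow box about a point of $\Lambda$, label the plaques by $t$, with $t=0$ the plaque through that point. Let $q_t$ be the Schwarzian of the leafwise Riemann map in the leaf coordinate. By Koebe's theorem, the $q_t$ are locally uniformly bounded.

Suppose the Poincaré densities on plaques $t$ and $0$ differ by $O(|t|^a)$ for some $a>0$. Their leafwise derivatives are locally bounded, and $q_t$ is determined by the 2-jet of the density. Interpolation gives, with a smaller $a$,
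$$|q_t-q_0|\le C|t|^a.\tag{16}$$
By the two-constants theorem, (16) propagates along any finite chain of flow boxes, again with a smaller exponent. So it holds on any fixed small disc of the local separatrix.

Rescale so that the closed unit bidisc lies in the linearizing chart. Parametrize the leaves by $\zeta\mapsto(e^{-\zeta},te^{-\lambda\zeta})$. With $T=\log(1/|t|)$, the part inside the bidisc is
$$P_t=\{\operatorname{Re}\zeta>0,\ T+\operatorname{Re}\lambda\zeta>0\}.$$
The domain $P_0$ is a half-plane. For $t\ne0$, $P_t$ is either a strip of width $\asymp T$, or a sector of fixed opening less than $\pi$ whose vertex is at distance $\asymp T$ from $0$.

Take $s=T^{1-\epsilon}$. At $\zeta=s$, the Schwarzian of the Riemann map of $P_t$ has modulus $\asymp T^{-2}$, while that of $P_0$ vanishes.

On $P_t$ we have $g\asymp|d\zeta|$ and $u\asymp1+\operatorname{dist}(\zeta,\partial P_t)$. By (5), paths in the leaf that start at $s$ and have hyperbolic length at most $c\log s$ lift to $P_t$. By Lemma 1, $q_t(s)$ and $q_0(s)$ differ from these two planar Schwarzians by $O(s^{-2-c})$. For small fixed $\epsilon$ and large $T$, it follows that
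$$|q_t(s)-q_0(s)|\ge cT^{-2}.\tag{17}$$

Lemma 1 also shows that $q_t-q_0$ is bounded on $\{\operatorname{Re}\zeta>C,\ |\zeta|<cT\}$. By (16), it is $O(e^{-aT})$ on a fixed disc in this domain. Comparison with the Green function of a half-disc shows that this disc has harmonic measure at least $c/s$ from $s$. The two-constants theorem gives
$$|q_t(s)-q_0(s)|\le C\exp(-caT^\epsilon),$$
which contradicts (17).

**Part 2.** Let $t=0$ be a point of $B\cap\Lambda$.

If (2) holds, cut off $\mu$ at $d=\rho$. By (15) and [AB], $\|\phi_t-\phi_0\|_\infty\le C(\rho^c+|t|\rho^{-A})$. If (1) holds with $p=1$, then $f$ extends continuously to $\overline D$, and $\|f(t,\cdot)-f(0,\cdot)\|_\infty\le C(\rho^{1-\alpha}+|t|\rho^{-A})$.

Take $\rho$ to be a small power of $|t|$. In either case we obtain fibrewise conformal maps onto domains $\Omega_t$, differing from the map at $t=0$ by $O(|t|^a)$ on $\overline D$. So $\partial\Omega_t$ and $\partial\Omega_0$ are at Hausdorff distance $O(|t|^a)$.

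By Koebe's distortion theorem, their Green functions, with pole in a fixed compact set, are $O(\operatorname{dist}(\cdot,\partial\Omega_t)^{1/2})$ near the boundary. The maximum principle on $\Omega_t\cap\Omega_0$ shows that the conformal radii differ by $O(|t|^{a/2})$. Hence the Poincaré densities on plaques $t$ and $0$ differ by $O(|t|^{a/2})$. The proof of part 1 excludes this. ∎
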